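\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[unicode,bookmarks]{hyperref}

\counterwithin{equation}{subsection}
\counterwithout{subsection}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem{intro-theorem}{Theorem}
\expandafter\renewcommand\csname theintro-theorem\endcsname{\Alph{intro-theorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\renewcommand{\AA}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\renewcommand{\O}{\mathcal O}
\newcommand{\hh}{\mathfrak h}
\newcommand{\prim}{{\rm prim}}
\newcommand{\cdh}{{\rm cdh}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
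\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title{Double cones, negative $K$-groups, and the standard conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We realize the cokernel on Chow groups of any morphism of Chow motives as the rational $K_{-1}$ of a projective variety with two cone singularities. We deduce that the Burke--Popa--Shen conjecture on the vanishing of negative $KH$-groups is equivalent to the standard conjectures together with the finite-dimensionality of Chow motives.
\end{abstract}

\maketitle

\section{Introduction}

The negative $K$-groups of a smooth variety are zero, and one would like to know which features of a singular variety they record. For an affine cone the answer is known. By work of Corti\~nas, Haesemeyer, Walker and Weibel \cite{CHWW} when the base is smooth, and of Popa and Shen \cite{PS} in general, they are sums of twisted cohomology groups of the Du Bois complexes of the base.

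Burke, Popa and Shen \cite{BPS} have since proposed an answer for all complex varieties. In their picture, Du Bois complexes govern the difference between $K$-theory and homotopy $K$-theory $KH$, while $KH$ is governed by the weight filtration.

\begin{conjecture*}[{\cite[Conjecture B]{BPS}}]
Let $X$ be a complex variety of dimension $n$, and let $i>0$. If $W_{k-i}H^k(X,\QQ)=0$ for all $k\le 2n-i$, then $KH_{-i}(X)$ is torsion.
\end{conjecture*}

They prove this for projective $X$ when $i=n,n-1$, and for several classes of varieties, among them cones over smooth varieties and varieties with quotient singularities. They derive the general case from a strengthened form of the Bloch--Beilinson conjectures for higher Chow groups. In this paper we determine exactly how strong the Conjecture is. All of its difficulty turns out to be present in $K_{-1}$, as soon as two cones are glued together.

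For a projective variety $F$ with an ample line bundle $L$, write
$$C(F,L)=\Spec\bigoplus_{m\ge0}H^0(F,L^m).$$
We say that $X$ has \emph{mild cone singularities} if each singular point has a Zariski neighborhood isomorphic to some $C(F,L)$, with $F$ smooth and connected, and
$$H^q(F,\O_F)=0,\qquad H^q(F,\Omega_F^p\otimes L^m)=0\qquad\text{for all } q,m\ge1,\ p\ge0.$$
Such singularities are isolated, rational, and pre-$m$-Du Bois for every $m$. We say that $X$ has \emph{pure cohomology} if each $H^k(X,\QQ)$ is pure of weight $k$. Chow groups and Chow motives are taken over $\CC$, with rational coefficients.

\begin{intro-theorem}\label{thm:main}
The following are equivalent:
\begin{enumerate}
\item The Conjecture holds for all $X$ and all $i$.
\item $K_{-1}(X)$ is torsion for every projective variety $X$ with pure cohomology, mild cone singularities, and at most two singular points.
\item If $V$ is a smooth affine variety with $W_kH^k(V,\QQ)=0$ for all $k>0$, then $\CH^j(V)=0$ for all $j>0$.
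\item Every morphism of Chow motives that is surjective on cohomology has a right inverse.
\item Grothendieck's standard conjectures hold, and every Chow motive is finite-dimensional in the sense of Kimura and O'Sullivan.
\end{enumerate}
\end{intro-theorem}

In particular, the very special case (2) implies the whole Conjecture, including the non-projective case.

\smallskip

\noindent
\emph{Note.} We neither prove nor disprove these equivalent statements. The passage from (5) to (1) uses an argument with weight complexes that is familiar from work of Bondarko--Sosnilo \cite{BS} and Wildeshaus \cite{Wildeshaus}. The main content of the theorem is the converse.

\smallskip

The converse rests on the following unconditional result.

\begin{intro-theorem}\label{thm:realization}
Let $\varphi\colon N\to M$ be a morphism of Chow motives. There is an irreducible projective variety $X$, with mild cone singularities and at most two singular points, such that
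$$K_{-1}(X)_\QQ\simeq\coker\big(\CH^*(N)\to\CH^*(M)\big)$$
and
$$\bigoplus_{k\ge0}W_kH^{k+1}(X,\QQ)\simeq\coker\big(H^*(N)\to H^*(M)\big).$$
\end{intro-theorem}

For instance, a cycle that is numerically trivial but not homologically trivial would produce such an $X$ with pure cohomology and $K_{-1}(X)_\QQ\simeq\QQ$.

The proof has two parts. First, to a smooth affine variety $V$ we attach a projective \emph{double cone}, whose $K_{-1}$ is the reduced $K_0$ of $V$. The computation of the $K$-groups of cones enters here. Second, we construct a smooth affine variety whose Chow groups and lowest weight cohomology, in positive degrees, are exactly the cokernels of $\varphi$. The equations used for this are modeled on the smooth models for motivic spheres and suspensions in \cite{ADF} and \cite{ADO}. The point is to pass from morphisms of varieties to arbitrary correspondences, without leaving any unwanted cohomology behind.

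\smallskip

There are also conjectures in \cite{BPS} whose hypotheses concern only the singularities of $X$. Double cones show that these have strong consequences as well. For example, \cite[Conjecture C]{BPS} predicts that the negative $KH$-groups of a normal projective rational homology manifold are torsion.

\begin{intro-theorem}\label{thm:RHM}
Assume that $KH_{-1}(X)$ is torsion for every normal projective rational homology manifold $X$. Then the Chow motive of every smooth hypersurface in projective space is finite-dimensional.
\end{intro-theorem}

The hypothesis of the last result is the case $k=2j+1$ of a prediction in \cite[Conjecture G(iii)]{BPS} about the cdh-motivic cohomology groups $H^k_\cdh(X,\QQ(j))$, restricted to isolated hypersurface singularities.

\begin{intro-theorem}\label{thm:Bloch}
Fix $m\ge0$. Assume that $H^{2j+1}_\cdh(X,\QQ(j))=0$ for every projective variety $X$ with isolated $m$-rational hypersurface singularities and every $j\ge\dim X-1-m$. Then every smooth hypersurface $Y\subset\PP^N$ of degree $d$, with $d(m+1)\le N$, satisfies
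$$\CH_i(Y)\simeq\QQ\qquad\text{for }0\le i\le m.$$
\end{intro-theorem}

The conclusion is the generalized Bloch conjecture for hypersurfaces; see \cite{Paranjape} and \cite{Voisin}.

\section{Main results}

\subsection{Preliminaries}
We first fix notation and recall the facts that we need. Smooth varieties are assumed to be quasi-projective, and may have several components, of different dimensions. An \emph{affine tower} is a composition of torsors under vector bundles. By Jouanolou's trick \cite{Jouanolou}, every smooth variety is the base of an affine tower whose total space is affine. Any morphism from an affine variety to the base of an affine tower lifts to the total space.

\smallskip

\noindent
{\bf Chow groups and lowest weight cohomology.}
For a smooth variety $V$, the symbol $A^k(V)$ stands for either of the groups
$$\CH^{k/2}(V)\quad(\text{zero for $k$ odd})\qquad\text{or}\qquad W_kH^k(V,\QQ).$$
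We set $A(V)=\bigoplus_{k\ge0}A^k(V)$ and $A^+(V)=\bigoplus_{k>0}A^k(V)$, and suppress Tate twists. Each statement about $A$ is asserted for both theories, and each variety we construct is the same for both.

The following properties are standard; see \cite{Fulton}, \cite{Deligne} and \cite{Deglise}.

\begin{lemma}\label{lem:formal}
(1) Pullback along an affine tower is an isomorphism on $A$, and restriction to an open subset is surjective.

\noindent
(2) Gysin maps of closed embeddings commute with transversal pullback. Moreover, let $j\colon E\to T$ and $\iota\colon D\to W$ be smooth divisors, and let $f\colon W\to T$ satisfy $f^*E=eD$, with $e\ge1$. Then $f^*j_*=e\cdot\iota_*(f|_D)^*$.

\noindent
(3) Let $\widetilde W$ be the blow-up of $W$ along a smooth center $Z$ of codimension $c$, with exceptional divisor $j\colon E\to\widetilde W$ and projection $\pi\colon E\to Z$. Then
$$A(\widetilde W)=A(W)\oplus\bigoplus_{a=0}^{c-2}[E]^a\cdot j_*\pi^*A(Z),$$
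and each of the last $c-1$ summands is isomorphic to $A(Z)$.

\noindent
(4) Let $A^{k,1}(U)$ denote $\CH^{k/2}(U,1)$, respectively $W_kH^{k-1}(U,\QQ)$. These groups are invariant under affine towers. For $Z\subset W$ smooth and closed of codimension $c$, there is an exact sequence
$$A^{k,1}(W\smallsetminus Z)\to A^{k-2c}(Z)\to A^k(W)\to A^k(W\smallsetminus Z)\to0,$$
compatible with transversal pullback.
\end{lemma}

For the second half of (2), recall that $j_*$ is multiplication by the class of the Cartier divisor $E$ with supports in $E$. This class pulls back to $e$ times the corresponding class of $D$.

\smallskip

\noindent
{\bf Motives.}
We write $\hh(S)$ for the contravariant Chow motive of a smooth projective variety $S$. Every Chow motive is a summand of a Tate twist of $\hh(S)$ for some connected $S$. A motive is \emph{finite-dimensional} if it can be written as $M^+\oplus M^-$, where some exterior power of $M^+$ and some symmetric power of $M^-$ vanish. We use three results.

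\begin{itemize}
\item Over $\CC$, the standard conjectures hold if and only if homological and numerical equivalence agree on all smooth projective varieties \cite{Kleiman}.
\item Motives modulo numerical equivalence form a semisimple abelian category \cite{Jannsen}.
\item Finite-dimensional motives include those of curves, and are stable under sums, summands and tensor products. Their homologically trivial endomorphisms are nilpotent. In particular, their homological projectors lift to projectors modulo rational equivalence \cite{Kimura}.
\end{itemize}

The next lemma appears in \cite{Vial}. We include the proof, which follows the method of Bloch and Srinivas.

\begin{lemma}\label{lem:split}
A morphism $\varphi\colon N\to M$ of Chow motives that is surjective on Chow groups has a right inverse. In particular, a motive with zero Chow groups is zero.
\end{lemma}

\begin{proof}
Write $M$ as a summand of a twist of $\hh(S)$. We show by induction on $\dim Z$ that $\CH^*(N\otimes\hh(Z))\to\CH^*(M\otimes\hh(Z))$ is surjective for every smooth connected projective $Z$. This suffices, because $\Hom(M,-)$ is a direct summand of the functor $\CH^*(-\otimes\hh(S))$.

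Let $x$ be a class in the target. Choose a countable algebraically closed field $k\subset\CC$ over which all the data are defined, and a $k$-embedding of $K=k(Z)$ in $\CC$. The restriction $x_K\in\CH^*(M_K)$ lies in the image of $\varphi$ after extension to $\CC$. By specializing and taking a norm, it lies in the image already over $K$. Hence, modulo the image of $\varphi$, the class $x$ is supported on $S\times D$ for a proper closed subset $D\subset Z$. It therefore comes from $\CH^*(M\otimes\hh(\widetilde D))$, where $\widetilde D$ is a resolution of $D$, and the inductive hypothesis applies.
\end{proof}

\noindent
{\bf $K$-groups of cones.}
Both $K$ and $KH$ satisfy Zariski descent. They agree on smooth varieties, and $KH$ is homotopy invariant; see \cite{TT} and \cite{Weibel}. In particular, a cone has the same $KH$-groups as a point.

\begin{lemma}\label{lem:mild}
If $X$ has mild cone singularities, then $K_{-i}(X)\simeq KH_{-i}(X)$ for all $i\ge1$. Moreover, the singularities of $X$ are rational, and pre-$m$-Du Bois for all $m$.
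\end{lemma}

\begin{proof}
The last assertion follows from \cite[Proposition 3.13]{Kollar} and \cite[Corollary 7.1]{PS}.

Let $C=C(F,L)$ be one of the cones. By \cite{CHWW} and \cite[Corollary D]{PS}, the groups $K_0(C)/\ZZ$ and $K_{-i}(C)$, for $i\ge1$, are direct sums of groups $H^q(F,\Omega^p_{F/\QQ}\otimes L^m)$ with $q,m\ge1$. These vanish, since $\Omega^p_{F/\QQ}$ has a finite filtration with quotients $\Omega^a_{\CC/\QQ}\otimes_\CC\Omega_F^{p-a}$.

If $\mathcal F$ is the homotopy fiber of $K\to KH$, it follows that $\pi_{-i}\mathcal F(C)=0$ for $i\ge1$. Now $\mathcal F$ satisfies Zariski descent and vanishes on smooth varieties, so $\mathcal F(X)$ is the sum of the spectra $\mathcal F(C)$ over the singular points. Thus $\pi_{-i}\mathcal F(X)=0$ for $i\ge1$.
\end{proof}

\subsection{Double cones}\label{scn:double}
Let $F$ be a smooth connected projective variety of positive dimension, $L$ an ample line bundle, and $g$ a nonzero section of $L$. Set
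$$V=\{g\ne0\}\subset F,\qquad R=\bigoplus_{m\ge0}H^0(F,L^m),\qquad C=\Spec R.$$
Consider the irreducible projective variety
$$X'=\Proj R[u,v]/(uv-g^2),\qquad\deg u=\deg v=1.$$
The open sets $\{u\ne0\}$ and $\{v\ne0\}$ are copies of $C$. They meet along the locus $\{g\ne0\}\subset C$, which is isomorphic to $V\times\GG_m$. We denote their union by $X^\circ$.

\begin{definition}
A \emph{double cone} over $V$ is a projective variety $X$ obtained by resolving the singularities of $X'$ that lie outside $X^\circ$. Thus $X^\circ$ is an open subset of $X$, and $X$ is smooth away from the two vertices.
\end{definition}

\begin{proposition}\label{prop:double}
If $X$ is a double cone over $V$, then:
\begin{enumerate}
\item $KH_{-1}(X)\simeq K_0(V)/\ZZ$, and so $KH_{-1}(X)_\QQ\simeq\bigoplus_{j>0}\CH^j(V)$.
\item $H^{2j+1}_\cdh(X,\QQ(j))\simeq\CH^j(V)$ for $j\ge1$.
\item $W_0H^1(X,\QQ)=0$, and $W_kH^{k+1}(X,\QQ)\simeq W_kH^k(V,\QQ)$ for $k\ge1$.
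\end{enumerate}
These isomorphisms are equivariant for any group that acts compatibly on $(F,L,g)$ and on $X$, fixing $u$ and $v$.
\end{proposition}

\begin{proof}
Let $(G^0,G^1)$ be one of the pairs of functors
$$(KH_0,KH_{-1}),\quad\big(H^{2j}_\cdh(-,\QQ(j)),H^{2j+1}_\cdh(-,\QQ(j))\big),\quad(W_kH^k,W_kH^{k+1}).$$
Each pair is homotopy invariant and fits in Mayer--Vietoris sequences. On smooth varieties $G^1$ vanishes, and restriction to an open subset is surjective on $G^0$.

Let $U\subset X$ be the complement of the vertices. Both $U$ and $U\cap X^\circ$ are smooth, so the sequence for $X=X^\circ\cup U$ gives $G^1(X)\simeq G^1(X^\circ)$. Since $C$ is $\AA^1$-contractible, the sequence for the covering of $X^\circ$ by the two cones gives
$$G^1(X^\circ)\simeq\coker\big(G^0({\rm pt})\to G^0(V\times\GG_m)\big).$$
Finally, $G^0(V)\to G^0(V\times\GG_m)$ is injective because the projection has a section, and surjective because $V\times\GG_m$ is open in $V\times\AA^1$. This proves (1), (2) and (3), the second part of (1) being given by the Chern character. All the maps used are natural, which gives the equivariance.
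\end{proof}

\begin{lemma}\label{lem:exists}
Every smooth connected affine variety $V$ of positive dimension admits a double cone. If $V$ is rational, it admits one with mild cone singularities.
\end{lemma}

\begin{proof}
Take the projective closure of $V$ in an affine embedding, and resolve it by blowing up centers at infinity. This gives a smooth projective $F\supset V$. Let $H$ be the pullback of the hyperplane at infinity, and $E$ a divisor supported at infinity such that $-E$ is relatively ample. For $a\gg0$, the divisor $B=aH-E$ is ample and effective, with support $F\smallsetminus V$.

Take $L=\O_F(bB)$ with its canonical section. For $b\gg0$, Serre vanishing gives $H^q(F,\Omega_F^p\otimes L^m)=0$ for all $q,m\ge1$. If $V$ is rational, then also $H^q(F,\O_F)=0$ for $q\ge1$.
\end{proof}

\subsection{Smooth affine models for cokernels}
In view of the previous section, Theorem \ref{thm:realization} is a problem about smooth affine varieties. Here we solve it for linear combinations of pullback maps.

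A smooth closed subvariety of pure codimension $c$ in a smooth affine variety will be called a \emph{complete intersection} if its ideal is generated by $c$ elements. The first part of the next lemma is a classical trick; see \cite{MohanKumar}.

\begin{lemma}\label{lem:ci}
(1) Let $W\subset T$ be a closed embedding of smooth equidimensional affine varieties with stably trivial tangent bundles. Then $W\times\{0\}$ is a complete intersection in $T\times\AA^l$ for $l\gg0$.

\noindent
(2) Every smooth variety is the base of an affine tower whose total space is a complete intersection of positive codimension in an affine space.
\end{lemma}

\begin{proof}
(1) The conormal bundle is stably trivial. After multiplying $T$ by an affine space we may assume that it is trivial, with basis given by elements $g_1,\dots,g_e$ of the ideal $I$ of $W$. Modulo $(g_1,\dots,g_e)$ we have $I=I^2$, so there $I$ is generated by an idempotent, the class of some $\epsilon\in I$. The ideal $(I,z)$ of $W\times\{0\}$ in $T\times\AA^1$ is then generated by $g_1,\dots,g_e$ and $\epsilon+(1-\epsilon)z$.

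(2) We may assume that the variety is affine and, multiplying its components by affine spaces, equidimensional. The total space of its normal bundle in an affine embedding has trivial tangent bundle. Embed this total space in an affine space and apply (1).
\end{proof}

\begin{definition}
An \emph{envelope} of a smooth variety $W$ consists of:
\begin{itemize}
\item a smooth, connected, rational affine variety $V$;
\item functions $y_1,\dots,y_c$ on $V$, with $c\ge1$, whose zero scheme $\iota\colon V_0\hookrightarrow V$ is smooth of pure codimension $c$;
\item an affine tower $\pi\colon V_0\to W$;
\end{itemize}
such that $\varepsilon=\iota_*\pi^*\colon A(W)\to A^+(V)$ is surjective. The \emph{kernel} of the envelope is the kernel of $\varepsilon$.
\end{definition}

\begin{lemma}\label{lem:one-map}
For any morphism $f\colon W\to T$ of nonempty smooth varieties, $W$ has an envelope with kernel $f^*A(T)$.
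\end{lemma}

\begin{proof}
By Lemma \ref{lem:ci}(2) we may assume that $W$ and $T$ are complete intersections in affine spaces. Replacing $T$ by $T\times\AA^l$ and using Lemma \ref{lem:ci}(1), we may further assume that $f$ embeds $W$ in $T$ as a complete intersection. We thus have scheme-theoretic descriptions
$$T=\{y_1=\dots=y_c=0\}\subset\AA^m,\qquad W=T\cap\{g_1=\dots=g_e=0\},$$
where $c\ge1$, and the differentials $dy_i$, $dg_j$ are independent along $W$. Define
\begin{equation}\label{eqn:V}
V=\Big\{(x,a)\in\AA^m\times\AA^{ec}\ \Big|\ g_j(x)=\sum_{i=1}^ca_{ji}\,y_i(x)\ \text{ for }1\le j\le e\Big\},
\end{equation}
and let $\rho\colon V\to\AA^m$ be the projection.

The scheme $V_0=\rho^{-1}(T)$ is $W\times\AA^{ec}$. By the independence of the differentials, $V$ is smooth along $V_0$, and $V_0$ has codimension $c$. Over $\AA^m\smallsetminus T$, the map $\rho$ is a torsor under a vector bundle. Hence $V$ is smooth, connected and rational.

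We now compare the sequences of Lemma \ref{lem:formal}(4) for the pairs $(\AA^m,T)$ and $(V,V_0)$, in a degree $k>0$. Since $A^k(\AA^m)=0$, the first shows that $A^k(\AA^m\smallsetminus T)=0$, and that $A^{k,1}(\AA^m\smallsetminus T)\to A^{k-2c}(T)$ is surjective. Pullback by $\rho$ identifies the groups of the two open complements. The second sequence therefore yields
$$A^k(V)\simeq A^{k-2c}(V_0)/\rho^*A^{k-2c}(T)\simeq A^{k-2c}(W)/f^*A^{k-2c}(T).\qedhere$$
\end{proof}

Next we treat several morphisms at once. Mapping to the product of their targets would kill the subring generated by the images, which is too much. We avoid this by suspending the targets.

\begin{lemma}\label{lem:many-maps}
For morphisms $f_s\colon W\to T_s$ of nonempty smooth varieties, where $1\le s\le t$, the variety $W$ has an envelope with kernel $\sum_sf_s^*A(T_s)$.
\end{lemma}

\begin{proof}
The case $t=1$ is Lemma \ref{lem:one-map}. Given an envelope $(V,y,\pi)$ with kernel $B$, and a morphism $f\colon W\to T$, it suffices to construct an envelope with kernel $B+f^*A(T)$.

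Choose an affine tower $T'\to T$ such that $T'=\{g_1=\dots=g_e=0\}\subset\AA^m$ is a complete intersection. Set
$$\Sigma=\Big\{(x,z,a)\in\AA^m\times\AA^c\times\AA^{ec}\ \Big|\ g_j(x)=\sum_ia_{ji}z_i\ \text{ for all }j\Big\}.$$
This is the variety \eqref{eqn:V} for the embeddings $T'\subset\AA^m\times\{0\}\subset\AA^m\times\AA^c$. It is therefore an envelope of $T$, with $\Sigma_0=\{z=0\}$.

Since $V_0$ is affine, $f\circ\pi$ lifts to $T'$, and the lift extends to a morphism $\psi\colon V\to\AA^m$. Each $g_j\circ\psi$ vanishes on $V_0$, so it equals $\sum_ia_{ji}y_i$ for some functions $a_{ji}$ on $V$. We obtain a morphism $\Psi=(\psi,y,a)\colon V\to\Sigma$, with $\Psi^{-1}(\Sigma_0)=V_0$ as schemes. Lemma \ref{lem:formal}(2) gives
$$\Psi^*A(\Sigma)=\QQ\oplus\varepsilon\big(f^*A(T)\big).$$

Let $(V',y',\pi')$ be an envelope of $V$ with this kernel, as provided by Lemma \ref{lem:one-map}. Extend the functions $y_i\circ\pi'$ from $V'_0$ to $V'$. Together with $y'$, they cut out $\pi'^{-1}(V_0)$, which is an affine tower over $W$. The associated map $A(W)\to A^+(V')$ is $\varepsilon'\circ\varepsilon$. It is surjective, with kernel $B+f^*A(T)$.
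\end{proof}

We call a subspace of $A^+(W)$ \emph{admissible} if it is the image of a map
$$\theta=\sum_in_if_i^*\colon A^+(T)\to A^+(W),$$
where $T$ is smooth, the $f_i\colon W\to T$ are finitely many morphisms, and $n_i\in\QQ$. As always, the same data are used for both theories.

\begin{proposition}\label{prop:admissible}
If $B_1,\dots,B_t\subset A^+(W)$ are admissible, there is a smooth, connected, rational affine variety $V$ of positive dimension such that
$$A^+(V)\simeq A^+(W)/(B_1+\dots+B_t).$$
\end{proposition}

\begin{proof}
Let $B_s$ be the image of $\theta_s=\sum_in_{si}f_{si}^*$, where $f_{si}\colon W\to T_s$. Clearing denominators and allowing repetitions, we may assume that $n_{si}=\pm1$.

Let $W'$ be the disjoint union of the following copies of $W$: one copy $W_0$, a copy $W_{si}$ for each $(s,i)$, and a further copy $W'_{si}$ whenever $n_{si}=1$. A morphism defined on some of these copies will be extended to $W'$ by sending the others to an isolated point added to the target. Apply Lemma \ref{lem:many-maps} to $W'$ and to the following morphisms:
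\begin{enumerate}
\item[(a)] the map from $W'$ to its finite set of connected components;
\item[(b)] the fold map $W_0\sqcup W_{si}\to W$, when $n_{si}=-1$;
\item[(c)] the fold maps $W_0\sqcup W'_{si}\to W$ and $W'_{si}\sqcup W_{si}\to W$, when $n_{si}=1$;
\item[(d)] for each $s$, the map $\bigsqcup_iW_{si}\to T_s$ given by the $f_{si}$.
\end{enumerate}
The image of pullback by (a) is $A^0(W')$. In positive degrees, the images of (b) and (c) span the kernel of the surjection
$$A^+(W')\to A^+(W),\qquad(x_0,x_{si},x'_{si})\mapsto x_0+\sum n_{si}x_{si}-\sum x'_{si}.$$
This surjection carries the image of (d) onto $B_s$.
\end{proof}

\subsection{From morphisms to correspondences}
Correspondences involve push-forwards as well as pullbacks. On an affine variety, push-forward from a divisor can be expressed through pullbacks, by using several thickenings of the divisor at once.

\begin{lemma}\label{lem:divisor}
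Let $W$ be a smooth affine variety, $T$ a smooth connected variety, and $b\ge0$. Suppose given finitely many smooth divisors $\iota_i\colon D_i\to W$, morphisms $g_i\colon D_i\to T$, and rational numbers $n_i$. Then the image of
$$A(T)\to A^+(W),\qquad\beta\mapsto\sum_in_i\,[D_i]^b\cdot\iota_{i*}g_i^*\beta$$
is admissible.
\end{lemma}

\begin{proof}
The $D_i$ are affine, so after passing to an affine tower we may assume that $T$ is closed in some $\AA^m$. Fix $l\ge\max\{\dim W+1,b+2\}$. Let $\widetilde T$ be the blow-up of $\AA^m\times\AA^l$ along $T\times\{0\}$, with exceptional divisor $j\colon E\to\widetilde T$ and projection $\pi\colon E\to T$. If $r\ge b+2$ is the codimension of the center, then
$$A^+(\widetilde T)=\bigoplus_{a=0}^{r-2}[E]^a\cdot j_*\pi^*A(T).$$

Let $e\ge1$. Since $T$ is smooth and $D_i$ is affine, $g_i$ extends to a morphism from the thickening $eD_i$ to $T$. Extend this further to a morphism $W\to\AA^m$. The invertible ideal $\O_W(-eD_i)$ can be generated by $l$ functions, as $l>\dim W$. Together, these define a morphism $W\to\AA^m\times\AA^l$ under which the scheme-theoretic preimage of $T\times\{0\}$ is exactly $eD_i$. It lifts to a morphism
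$$f_{i,e}\colon W\to\widetilde T,\qquad\text{with}\quad f_{i,e}^*E=eD_i\quad\text{and}\quad\pi\circ f_{i,e}|_{D_i}=g_i.$$
By Lemma \ref{lem:formal}(2),
$$f_{i,e}^*\big([E]^a\cdot j_*\pi^*\beta\big)=e^{a+1}\,[D_i]^a\cdot\iota_{i*}g_i^*\beta.$$

By the Vandermonde determinant, there are rational numbers $c_1,\dots,c_{r-1}$ with $\sum_ec_e\,e^{a+1}=\delta_{ab}$ for $0\le a\le r-2$. Then $\theta=\sum_{i,e}n_ic_ef_{i,e}^*$ vanishes on the summands with $a\ne b$, and is the given map on the summand with $a=b$.
\end{proof}

\begin{theorem}\label{thm:affine}
For every morphism $\varphi\colon N\to M$ of Chow motives, there is a smooth, connected, rational affine variety $V$ of positive dimension such that
$$A^+(V)\simeq\coker\big(A(N)\to A(M)\big).$$
\end{theorem}

\begin{proof}
Up to twists, $M$ and $N$ are cut out by projectors $p$ and $p'$ on smooth connected projective varieties $S$ and $S'$. Set $S_1=S$, $\varphi_1=\Delta_S-p$, and $S_2=S'$, $\varphi_2=\varphi$. The cokernel in question is
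$$Q=A(S)\big/\big(\varphi_{1*}A(S_1)+\varphi_{2*}A(S_2)\big).$$
Resolving the components of cycles that represent the $\varphi_s$, we can write
$$\varphi_{s*}=\sum_{i\in I_s}n_i\,p_{i*}g_i^*,\qquad p_i\colon Z_i\to S,\quad g_i\colon Z_i\to S_s.$$
Here the $Z_i$ are smooth, connected and projective, and their dimension depends only on $s$.

Embed the disjoint union of all the $Z_i$ in $\PP^\ell$, with $\ell$ large, and then in $S\times\PP^\ell$ by means of the $p_i$. For $i\in I_s$, the codimension of $Z_i$ is a number $c_s\ge2$. Let $Y$ be the blow-up of this union, with exceptional divisors $j_i\colon E_i\to Y$ and projections $\pi_i\colon E_i\to Z_i$. Let $q\colon Y\to S$ be the natural map, and let $H\subset Y$ be the preimage of a general hyperplane in $\PP^\ell$, which is a smooth divisor.

By the blow-up and projective bundle formulas, $q_*\colon A(Y)\to A(S)$ is surjective, and its kernel is the sum of the subspaces
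\begin{equation}\label{eqn:kernel}
\begin{gathered}
q^*A(S),\qquad[H]^a\cdot q^*A(S)\quad(1\le a<\ell),\\
[E_i]^a\cdot j_{i*}\pi_i^*A(Z_i)\quad(i\in I_s,\ 0\le a\le c_s-2).
\end{gathered}
\end{equation}
For $i\in I_s$ we also have $q_*\big([E_i]^{c_s-1}\cdot j_{i*}\pi_i^*x\big)=(-1)^{c_s-1}p_{i*}x$. Thus, up to sign, $\varphi_{s*}$ is the composition of $q_*$ with
\begin{equation}\label{eqn:lift}
A(S_s)\to A(Y),\qquad\beta\mapsto\sum_{i\in I_s}n_i\,[E_i]^{c_s-1}\cdot j_{i*}(g_i\circ\pi_i)^*\beta.
\end{equation}
It follows that $Q$ is the quotient of $A(Y)$ by the subspaces \eqref{eqn:kernel} and the images of the two maps \eqref{eqn:lift}. Since $A^0(Y)=q^*A^0(S)$, it suffices to form this quotient in positive degrees.

Let $W\to Y$ be an affine tower with $W$ affine, and identify $A(W)$ with $A(Y)$. The subspace $q^*A^+(S)$ is admissible by definition. All the other subspaces are admissible by Lemma \ref{lem:divisor}, applied to the preimages of $H$ and of the $E_i$. We conclude by Proposition \ref{prop:admissible}.
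\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:realization}]
Take $V$ as in Theorem \ref{thm:affine}. By Lemma \ref{lem:exists}, it has a double cone $X$ with mild cone singularities. The two isomorphisms follow from Proposition \ref{prop:double} and Lemma \ref{lem:mild}.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Note that a projective variety $X$ has pure cohomology if and only if $W_kH^{k+1}(X,\QQ)=0$ for all $k$. In this case it satisfies the hypothesis of the Conjecture with $i=1$.

\smallskip

\noindent
\emph{(1) implies (2) and (3).} The first implication follows from Lemma \ref{lem:mild}. For the second, we may assume that $V$ is connected, of positive dimension. By Proposition \ref{prop:double}(3), a double cone $X$ over $V$ has pure cohomology. Hence $KH_{-1}(X)_\QQ=0$, and Proposition \ref{prop:double}(1) gives the conclusion.

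\smallskip

\noindent
\emph{Each of (2) and (3) implies (4).} Let $\varphi$ be surjective on cohomology. Apply (2) to the variety $X$ of Theorem \ref{thm:realization}, or (3) to the variety $V$ of Theorem \ref{thm:affine}. Either way, $\varphi$ is surjective on Chow groups. It has a right inverse by Lemma \ref{lem:split}.

\smallskip

\noindent
\emph{(4) implies (5).} Let $S$ be smooth, connected and projective, of dimension $n$, and let $\alpha\in\CH^j(S)$ have nonzero cohomology class. Pairing with $\alpha$ is a morphism $\hh(S)\to\mathbf 1(j-n)$, which is surjective on cohomology by Poincar\'e duality. A right inverse is a cycle $\beta$ with $\deg(\alpha\cdot\beta)=1$. Thus homological and numerical equivalence agree. Consequently the standard conjectures hold, and homological motives form a semisimple abelian category. Applying (4) to $0\to M$, we also see that a Chow motive with zero cohomology is zero.

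We prove that $\hh(S)$ is finite-dimensional by induction on $n$, the case $n=0$ being clear. If $D$ is a smooth hyperplane section, then $P=\hh(D)\oplus\hh(D)(-1)$ is finite-dimensional. In the category of homological motives, write $\hh(S)=I\oplus K$, where $K$ is the kernel of restriction to $D$. Then write $K=J\oplus K'$, where $J$ is the image of $\hh(D)(-1)\to\hh(S)\to K$. By the weak Lefschetz theorem, $K'$ has cohomology only in degree $n$.

By semisimplicity, $I\oplus J$ is isomorphic to a homological summand of $P$, and this lifts to a summand $P'$ of the Chow motive $P$. There are thus morphisms of Chow motives $P'\to\hh(S)\to P'$ whose composition is homologically the identity. Since $P'$ is finite-dimensional, the composition is invertible. Therefore $\hh(S)\simeq P'\oplus M$, where $M$ has cohomology only in degree $n$. A high exterior power of $M$ (for $n$ even), or a high symmetric power (for $n$ odd), has zero cohomology and hence vanishes.

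\smallskip

\noindent
\emph{(5) implies (4).} Let $\varphi\colon N\to M$ be surjective on cohomology. By semisimplicity, there is a morphism $\psi$ such that $\varphi\circ\psi$ is homologically the identity. As $M$ is finite-dimensional, $\varphi\circ\psi$ is invertible.

\smallskip

\noindent
\emph{(4) implies (1).} Let $X$ and $i$ be as in the Conjecture. The weights of $H^k(X,\QQ)$ are at least $2k-2n$ by \cite[III, 8.2.4]{Deligne}, so in fact $W_{k-i}H^k(X,\QQ)=0$ for every $k$.

The variety $X$ has a geometric motive in Voevodsky's category, which computes its cdh-motivic cohomology \cite{Voevodsky}. Let $T^\bullet$ be its weight complex, a bounded complex of Chow motives, in contravariant notation. (If $X$ is projective, one can take $T^a=\hh(X_a)$ for a hyperresolution $X_\bullet$.) For every cohomological functor $\mathcal H$ on geometric motives, there is a spectral sequence
$$E_1^{a,b}=\mathcal H^b(T^a)\implies\mathcal H^{a+b}(X),$$
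with $d_1$ induced by the differential of $T^\bullet$; see \cite[\S2.4 and \S6]{Bondarko}. For singular cohomology this is a spectral sequence of mixed Hodge structures \cite{Huber}, and $E_1^{a,b}$ is pure of weight $b$. Hence $E_2^{a,b}=\Gr^W_bH^{a+b}(X,\QQ)$. The hypothesis therefore says that the complex $H^*(T^\bullet)$ is exact in all degrees $a\ge i$.

Suppose that the last nonzero term of $T^\bullet$ is in degree $a\ge i$. Then $T^{a-1}\to T^a$ is surjective on cohomology. By (4) it splits, and we can remove a contractible summand containing $T^a$. Repeating this, we find that $T^\bullet$ is homotopy equivalent to a complex concentrated in degrees $<i$.

Now use the spectral sequence for motivic cohomology with coefficients in $\QQ(j)$. We have just shown that $E_2^{a,b}=0$ for $a\ge i$. Also $E_1^{a,b}=0$ for $b>2j$, since the $T^a$ are Chow motives. Thus $H_\cdh^{2j+i}(X,\QQ(j))=0$ for all $j$. These groups are the graded pieces of a finite filtration on $KH_{-i}(X)_\QQ$, see \cite{Haesemeyer} and \cite{BPS}, so $KH_{-i}(X)$ is torsion.
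\end{proof}

\section{Other applications}

We now take double cones over complements of divisors in hypersurfaces, and let the divisor vary.

\subsection{Higher rational singularities and cycles on hypersurfaces}
The following lemma uses the spreading argument of Voisin \cite{Voisin}. We denote by $h$ the hyperplane class.

\begin{lemma}\label{lem:generic}
Let $F$ be a smooth hypersurface of positive dimension in a projective space, and $\Lambda\subset|\O_F(\ell)|$ a base point free linear system, with $\ell\ge1$. If a class $z\in\CH^j(F)$, with $j\ge1$, vanishes on $F\smallsetminus D$ for every smooth $D\in\Lambda$, then $z\in\QQ\cdot h^j$.
\end{lemma}

\begin{proof}
Choose a countable algebraically closed field $k\subset\CC$ over which $F$, $\Lambda$ and $z$ are defined. Let $K=k(\Lambda)$, and let $D_K\subset F_K$ be the generic member. A $k$-embedding of $K$ in $\CC$ turns $D_K$ into a smooth member of $\Lambda$. Extension of the ground field is injective on rational Chow groups, so $z_K$ is the push-forward of a class on $D_K$.

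The universal divisor in $F\times\Lambda$ is a projective bundle over $F$. Its relative hyperplane class comes from $\Lambda$, and so vanishes on $D_K$. It follows that $\CH^*(F_k)\to\CH^*(D_K)$ is surjective. By the projection formula, $z=h\cdot w$ for some class $w$. Finally, if $\iota$ is the embedding of $F$ and $d$ its degree, then $d\,h\cdot w=\iota^*\iota_*w$ is a multiple of $h^j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Bloch}]
We may assume $d\ge2$. Let $D\subset Y$ be a smooth hyperplane section, and let $X$ be a double cone over $Y\smallsetminus D$, formed with $L=\O_Y(1)$. It has dimension $N$, and its two singular points are ordinary points of multiplicity $d$ on a hypersurface in $\AA^{N+1}$. Their minimal exponent is $(N+1)/d$. This exceeds $m+1$, which is the criterion for $m$-rationality of \cite[Appendix]{FL} and \cite{MP}.

Let $0\le i\le m$ and $j=N-1-i$; note that $j\ge1$. The hypothesis and Proposition \ref{prop:double}(2) give $\CH^j(Y\smallsetminus D)=0$. Since $D$ is arbitrary, Lemma \ref{lem:generic} shows that $\CH_i(Y)=\QQ\cdot h^j$.
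\end{proof}

\subsection{Rational homology manifolds and finite-dimensionality}
For a smooth hypersurface $Y$ of degree $d$ and dimension $n\ge1$, let $\hh_\prim(Y)$ be the motive defined by the projector
$$\Delta_Y-\frac1d\sum_{i=0}^nh^i\times h^{n-i}.$$
It is the kernel of push-forward to the ambient projective space, and its complement in $\hh(Y)$ is a sum of Tate motives.

Let $Y_i=\{f_i=0\}\subset\PP(U_i)$, for $i=1,2$, be two such hypersurfaces of the same degree $d$. Set $Y=\{f_1+f_2=0\}\subset\PP(U_1\oplus U_2)$. The lines joining $Y_1$ to $Y_2$ define a correspondence $\gamma$ from $Y_1\times Y_2$ to $Y$. The next lemma is a form of the inductive structure of Shioda and Katsura \cite{SK}.

\begin{lemma}\label{lem:join}
The correspondence $\gamma$ induces a split injection
$$\hh_\prim(Y_1)\otimes\hh_\prim(Y_2)(-1)\to\hh_\prim(Y).$$
\end{lemma}

\begin{proof}
The blow-up of $\PP(U_1\oplus U_2)$ along $\PP(U_1)\sqcup\PP(U_2)$ is a $\PP^1$-bundle over $\PP(U_1)\times\PP(U_2)$. The preimage of $Y$ in it is the blow-up $\sigma\colon Y'\to Y$ along $Y_1\sqcup Y_2$, with exceptional divisors
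$$E_1=Y_1\times\PP(U_2),\qquad E_2=\PP(U_1)\times Y_2.$$
Let $p\colon J\to Y_1\times Y_2$ be the restriction of the $\PP^1$-bundle. Then $\iota\colon J\to Y'$ is a smooth divisor, meeting each $E_i$ transversally in $Y_1\times Y_2$, and $\gamma=\sigma_*\iota_*p^*$. The normal bundle of $J$ in $Y'$ has degree $-d$ on the fibers of $p$. Indeed, its normal bundle in the ambient blow-up is pulled back from the base, while $Y'$ has degree $d$ on the fibers.

Let $x$ be a class on $Y_1\times Y_2$ that is primitive in both factors, and set $z=\iota_*p^*x$. The push-forward of $z$ to the ambient blow-up is zero, so $\gamma(x)$ is primitive. The restriction of $z$ to $E_i$ is the push-forward of $x$ to $E_i$, which is also zero. By the blow-up formula, this implies that $z=\sigma^*\sigma_*z$. Therefore
$$p_*\iota^*\sigma^*\gamma(x)=p_*\iota^*\iota_*p^*x=-d\cdot x.$$
The same computation holds after taking the product with any smooth projective variety, so it gives an identity of morphisms of motives.
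\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:RHM}]
Let $Y=\{f=0\}\subset\PP^{r-1}$ be smooth of degree $d$. We may assume that $d\ge3$ and $r\ge3$, since otherwise $\hh(Y)$ is a sum of Tate motives.

\smallskip

\noindent
\emph{Step 1: reduction to odd $r$.} Suppose that $r$ is even, and let $\Gamma$ be the Fermat curve of degree $d$. By Lemma \ref{lem:join}, a twist of $\hh_\prim(Y)\otimes\hh_\prim(\Gamma)$ is a summand of the motive of the hypersurface $f+z_1^d+z_2^d+z_3^d=0$, which has an odd number of variables. The motive $\hh_\prim(\Gamma)$ is finite-dimensional, and its tensor square has $\mathbf 1(-1)$ as a summand. Hence the case of an odd number of variables implies that $\hh_\prim(Y)$ is finite-dimensional. From now on $r$ is odd.

\smallskip

\noindent
\emph{Step 2: a hypersurface with no invariant primitive cohomology.} Let $J_f$ be the Jacobian ring of $f$, and fix $N>\dim J_f$. The symmetric group $G=\mathfrak S_N$ acts on the smooth hypersurface
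$$F=\{f(x_1)+\dots+f(x_N)=0\}\subset\PP^{Nr-1}$$
by permuting the $N$ blocks of variables. Griffiths' residues \cite{Griffiths} identify the Hodge graded pieces of the primitive cohomology of $F$, equivariantly, with graded pieces of
$$J_f^{\otimes N}\cdot dx_1\wedge\dots\wedge dx_N,$$
where $dx_i$ is the volume form of the $i$-th block. As $r$ is odd, $G$ acts on $dx_1\wedge\dots\wedge dx_N$ by the sign character. The invariants are thus contained in $\bigwedge^NJ_f=0$. It follows that $H^*(F,\QQ)^G$ is spanned by the powers of $h$.

\smallskip

\noindent
\emph{Step 3: the rational homology manifold.} The $G$-invariant forms of degree $\ell=N!$ define a base point free linear system $\Lambda$ on $F$, since they include the norms of all linear forms. Let $D=\{g=0\}$ be a smooth member, and carry out the construction of Section \ref{scn:double} with $L=\O_F(\ell)$. Away from the vertices, $X'$ is the hypersurface $uv=g^2$ in the total space of $L\oplus L$, and is resolved by blowing up $D$. This gives a double cone $X$ over $F\smallsetminus D$, with an action of $G$.

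The normal projective variety $X/G$ has quotient singularities away from the images of the vertices. At these two points, the rational cohomology of the link is the invariant part of the cohomology of the circle bundle of $L$ over $F$. By Step 2 and the Gysin sequence, this is the cohomology of a sphere. Hence $X/G$ is a rational homology manifold, and $KH_{-1}(X/G)_\QQ=0$ by assumption.

Rational $KH$-theory satisfies $h$-descent, and in particular $KH_{-1}(X/G)_\QQ\simeq KH_{-1}(X)_\QQ^G$; see \cite{Cisinski} and \cite[\S3.3 and \S14.3]{CD}. Proposition \ref{prop:double}(1) now gives
$$\CH^j(F\smallsetminus D)^G=0\qquad\text{for all }j\ge1.$$

\noindent
\emph{Step 4: conclusion.} This vanishing holds for every smooth $D\in\Lambda$. By Lemma \ref{lem:generic}, every $G$-invariant cycle class on $F$ is a polynomial in $h$. The motive $\hh_\prim(F)^G$ therefore has zero Chow groups, and vanishes by Lemma \ref{lem:split}.

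On the other hand, iterating Lemma \ref{lem:join} gives a split injection
$$\hh_\prim(Y)^{\otimes N}(1-N)\to\hh_\prim(F).$$
It is induced by the family of linear spans $\langle y_1,\dots,y_N\rangle\subset F$, where $y_i$ lies on the copy of $Y$ in the $i$-th block, and so it is $G$-equivariant. Taking invariants, we obtain $\Sym^N\hh_\prim(Y)=0$. Thus $\hh(Y)$ is finite-dimensional.
\end{proof}

\end{document}
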